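\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\BB{\mathbb B}
\newcommand\RR{\mathbf R}
\newcommand\rr{\mathbf r}
\newcommand\LL{\mathbf L}
\newcommand\fm{\mathfrak m}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\tV{\widetilde V}
\newcommand\one{\mathbf 1}
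\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\dK{d_{\mathrm K}}
\newcommand\dL{d_{\mathrm L}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\norm[1]{\lVert#1\rVert}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\Var}{Var}
\renewcommand\Re{\operatorname{Re}}

\title[A uniform limit theorem for urns]
{A uniform limit theorem for urns with infinitely many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F05, 60E07, 60J80}

\begin{document}

\begin{abstract}
Kolmogorov proved that a sum of $n$ i.i.d.\ random variables is close to an
infinitely divisible law, uniformly in the distribution of the summands. We
prove such a theorem for measure-valued P\'olya processes with bounded
replacements, balanced or not. If the urn is small on $L^2$, then all its
additive statistics are uniformly close in Kolmogorov distance to shifted
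compound Poisson laws, without any moment condition. In conditional form, this
property characterises small urns. If the urn has finitely many critical or
large eigenvalues, the same holds after subtracting a statistic from a fixed
finite-dimensional space.

It follows that every limit law, for any sequence of test functions, is that of
a linear form in finitely many martingale limits plus an independent infinitely
divisible variable. A statistic of a small urn is asymptotically normal exactly
when the corresponding i.i.d.\ sum is. As an application, we solve a problem of
Janson, Mailler and Villemonais on the random recursive tree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fluctuations of P\'olya urns}
In a P\'olya urn, a ball is drawn at each step, and its colour determines which
balls are then added or removed. Suppose that there are finitely many colours
and that the mean replacement matrix is irreducible. The composition then grows
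linearly along the Perron eigenvector (Athreya and Karlin~\cite{AK}), and the
other eigenvalues govern the fluctuations. Scale the Perron eigenvalue to be
$1$, and let $\theta$ be the largest real part of another eigenvalue. For
$\theta<1/2$ the urn is called small, and its fluctuations are Gaussian of order
$\sqrt n$. For $\theta=1/2$ a logarithmic factor appears. For $\theta>1/2$ the
fluctuations are larger and are carried by finitely many martingale limits. See
Janson~\cite{J04}, and M\"uller~\cite{Mu} for the Gaussian term that remains
when these limits are subtracted.

\subsection{Infinitely many colours}
Bandyopadhyay and Thacker~\cite{BT} and Mailler and Marckert~\cite{MM} extended
the model to general colour spaces, where the composition is a random measure
$\fm_n$. Mailler and Villemonais~\cite{MV} proved a strong law that allows
unbalanced replacements and weights. The study of fluctuations was begun by
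Janson, Mailler and Villemonais~\cite{JMV}, whose paper is our starting point.
They established the three regimes above for $\fm_nf$ when the urn is balanced,
its mean operator satisfies spectral conditions in a weighted supremum norm, and
$f$ is a fixed function with $|f|^q$ dominated by a Lyapunov function for some
$q>2$. They ask about unbalanced urns, about $q=2$, and about a theory on $L^2$.
They also ask, for the degrees of the random recursive tree, what happens when
$f$ has infinite variance \cite[Problem~6.7]{JMV}.

There are parallel central limit theorems for branching Markov processes
\cite{RSZ,DH,CZ} and for Crump--Mode--Jagers processes \cite{IKM,KKM}. These too
treat a fixed test function and assume at least two moments. Marks and
Mi\l o\'s~\cite{MaMi} obtain stable limits for a branching Ornstein--Uhlenbeck
process with heavy-tailed offspring numbers.

With infinitely many colours, many natural statistics lie outside this theory.
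Examples are the number of balls of a colour that becomes rarer as $n$ grows,
the largest colour present, and the sum of a heavy-tailed function of the
colours. For i.i.d.\ samples, one statement covers all additive statistics.
Kolmogorov~\cite{Ko} proved that the distribution function of a sum of $n$
i.i.d.\ variables is within $Cn^{-1/5}$ of an infinitely divisible one, with $C$
an absolute constant, and Arak~\cite{Ar} found the optimal rate $n^{-2/3}$. We
know of no earlier result of this kind for urns. For Markov chains, stable limit
theorems under an $L^2$ spectral gap are proved in \cite{JKO,EJV}.

\subsection{The results of this paper}
We prove Kolmogorov's theorem for urns (Theorem~\ref{T1}). Its simplest case
concerns a balanced urn that is small on $L^2(\nu)$, where $\nu$ is the limiting
colour distribution, and has a non-random initial composition $\fm_0\le K\nu$.
Then there is $\delta>0$ such that
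\[
 \sup_f\ \inf_{D\text{ infinitely divisible}}\ \sup_{y\in\bbR}\,
 \bigl|\P(\fm_nf\le y)-D(-\infty,y]\bigr|\le Cn^{-\delta},
\]
where $f$ ranges over all measurable functions for which $\fm_nf$ is defined.
The general theorem identifies $D$, does not need balance, and allows finitely
many eigenvalues with real part at least $1/2$.

We deduce the form of every possible limit law, for arbitrary sequences of test
functions (Theorem~\ref{T2}). For small urns, the order of the fluctuations and
the validity of the central limit theorem are exactly as for i.i.d.\ samples
(Theorem~\ref{T3}). Theorem~\ref{T4} is a converse: the conditional
approximation that we prove for small urns fails for all other urns that obey
the law of large numbers. So the $L^2$ spectrum is the one that decides this
question. The three classical regimes are recovered with two moments and without
balance (Remark~\ref{Rtri}), and Proposition~\ref{PRRT} solves
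\cite[Problem~6.7]{JMV}.

Several tools are borrowed. We use the continuous-time embedding of \cite{AK}
and a martingale decomposition analogous to that of \cite{JMV}. The splitting of
a summand into a bulk and a rare part, the use of concentration functions, and
the accompanying compound Poisson laws come from Kolmogorov~\cite{Ko} and
Le~Cam~\cite{LC}. The main difficulty specific to urns is that a rare colour
could reproduce itself, and then the intensity of rare events would be random.
We exclude this by showing that the $L^2$ hypothesis makes the mean semigroup
grow more slowly than $e^{t/p}$ on centred functions in $L^p$, for some $p>1$.
This is done with Krasnosel'ski\u\i's method for interpolating
compactness~\cite{Kr}. It gives a law of large numbers that is still accurate
for sets of colours of measure about $1/n$.

\subsection{Notation}
We write $\mu f=\int f\dd\mu$, and $\norm\mu$ for the total variation of $\mu$.
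The Kolmogorov and L\'evy distances between laws on $\bbR$ are $\dK$ and $\dL$.
For a finite measure $\Lambda$ on $\bbR$, the compound Poisson law with L\'evy
measure $\Lambda$ is the convolution exponential
$\CP(\Lambda)=\exp(\Lambda-\Lambda(\bbR)\delta_0)$. Functions are real-valued,
except in statements about spectra. The constants $C,c>0$ may change from line
to line. They depend on the urn, but not on test functions or on times.

\subsection{Outline}
Section~\ref{Smodel} contains the model and the four theorems.
Theorem~\ref{T1} is proved in Section~\ref{Spf1}, Theorems~\ref{T2}
and~\ref{T3} in Section~\ref{Spf2}, and Theorem~\ref{T4} in Section~\ref{Spf3}.
Examples are given in Section~\ref{Sex}. The interpolation argument is in
Appendix~\ref{App}.

\section{Model and main results}\label{Smodel}

Let $E$ be a standard Borel space of colours. An urn is specified by a
measurable \emph{activity} $a:E\to[0,\infty)$, by random signed measures $R_x$
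on $E$ whose laws form a probability kernel in $x\in E$, and by a positive
measure $\fm_0$, which may be random. Given the past, we choose $Y_{n+1}$ with
law $a(x)\fm_n(\mathrm dx)/\fm_na$, then choose $\rho_{n+1}$ with the law of
$R_{Y_{n+1}}$, and put
\[
 \fm_{n+1}=\fm_n+\rho_{n+1}.
\]
If $\fm_na=0$, no more draws are made. The urn is \emph{balanced} if $a\equiv1$
and $R_x(E)=1$. We call $(Y_i,\rho_i)$ the $i$th \emph{draw}, and let $\cF_k$ be
generated by $\fm_0$ and the first $k$ draws. For a measurable function $F$ of a
draw, let
\[
 S_nF=\sum_{i\le n}F(Y_i,\rho_i).
\]
These statistics include the linear functionals of the composition, because
\[
 \fm_nf=\fm_0f+S_n\Delta f,\qquad\text{where }\Delta f(x,\rho):=\rho f.
\]

We assume the following throughout, for some constant $K$.
\begin{enumerate}
\item[(R)] We have $a\le K$, $\norm{R_x}\le K$ and $\norm{\fm_0}\le K$. Moreover,
either
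\begin{enumerate}
\item[(R1)] every $R_x$ is a positive measure, or
\item[(R2)] $\fm_0$ and every $R_x+\delta_x$ are finite sums of Dirac masses.
\end{enumerate}
\end{enumerate}
Thus either nothing is removed, or the urn consists of balls and the drawn ball
may be removed. If both apply, we fix one of them. The mean operator is
$\RR f(x)=a(x)\,\E R_xf$.
\begin{enumerate}
\item[(N)] There is a finite measure $\nu$ with $\nu\RR=\nu$, $\nu a=1$ and
$\E\fm_0\le K\nu$.
\end{enumerate}
The eigenvalue $1$ is a normalisation, since multiplying $a$ by a constant does
not change the urn. The \emph{stationary law of a draw} is the probability
measure
\[
 \pi(\mathrm dx,\mathrm d\rho)=a(x)\nu(\mathrm dx)\P(R_x\in\mathrm d\rho).
\]

We check in Section~\ref{SSprel} that $\RR$ is bounded on every $L^p(\nu)$. It
preserves the subspace $L^p_0=\{f\in L^p(\nu):\nu f=0\}$. Except in
Theorem~\ref{T4}, we also assume:
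\begin{enumerate}
\item[(QC)] The spectrum of $\RR$ on $L^2_0$ lies in $\{\Re z<1\}$. Its part in
$\{\Re z\ge1/2\}$ consists of finitely many isolated points, and the associated
spectral projection $\Pi$ has finite rank.
\end{enumerate}
Let $H$ be the space of real functions in the range of $\Pi$. We write
$H=H_>\oplus H_=$, where the two parts correspond to $\Re z>1/2$ and
$\Re z=1/2$.

\begin{definition}
The urn is \emph{small} if the spectrum of $\RR$ on $L^2_0$ lies in
$\{\Re z<1/2\}$, that is, if (QC) holds with $H=\{0\}$.
\end{definition}

To describe the approximating laws we run the urn in continuous time. Let
$(Z_t)$ start from $\fm_0$ and, when in state $\mu$, make the draw $(x,\rho)$ at
rate $a(x)\mu(\mathrm dx)\P(R_x\in\mathrm d\rho)$. Its successive states are
$\fm_0,\fm_1,\dots$. By (QC), there is a unique $h\in L^2(\nu)$ with $\RR h=h$
and $\nu h=1$. We shall see that $h\ge0$ and that $W_t=e^{-t}Z_th$ is an
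$L^2$-bounded martingale. Let $W$ be its limit. We assume that $\E\fm_0h>0$ and
write $\P^*=\P(\,\cdot\mid W>0)$. For a balanced urn, $h=1$ and $W$ has the
Gamma law with parameter $\fm_0(E)$, so $\P^*=\P$ if $\fm_0\neq0$.

A \emph{block} is a finite list of draws. For $T>0$ and $x\in E$, define a
finite measure $\BB_x$ on blocks as follows.
\begin{itemize}
\item Under (R2), $\BB_x$ is the law of the list of draws made during $[0,T]$ by
the process started from $\delta_x$.
\item Under (R1), choose $(t,\rho)$ according to
$a(x)\one_{[0,T]}(t)\dd t\,\P(R_x\in\mathrm d\rho)$. The block consists of
$(x,\rho)$ and the draws made during $[0,t]$ by the process started from $\rho$.
\end{itemize}
Let $VF$ be the sum of $F$ over a block, and let $\Lambda_T(F)$ be the image of
$\nu\BB=\int\BB_x\,\nu(\mathrm dx)$ under $VF$. This is a finite measure on
$\bbR$, defined for every measurable $F$.

\begin{theorem}\label{T1}
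Assume \textup{(R)}, \textup{(N)} and \textup{(QC)}. There are $C,\delta,\eps>0$
with the following property. Let $k,n$ be positive integers with
$e\le n/k\le n^\eps$, and put $T=\log(n/k)$. Then every measurable function $F$
can be written as
\[
 F=b+\Delta g+F^\circ,\qquad b\in\bbR,\quad g\in H,
\]
in such a way that
\begin{equation}\label{main}
 \E\Bigl[\dK\Bigl(\Law(S_nF^\circ\mid\cF_k),\,
 \CP\bigl(k\Lambda_T(F^\circ)\bigr)\Bigr);\ W>(k/n)^\delta\Bigr]
 \le C(k/n)^\delta .
\end{equation}
\end{theorem}

In other words, $S_nF=nb+(\fm_n-\fm_0)g+S_nF^\circ$, where the last term is
nearly compound Poisson and nearly independent of the first $k$ draws. The
non-random pair $(b,g)$ depends on $F$, $n$ and $k$. It is constructed in
Section~\ref{SSend}.

\begin{corollary}\label{C1}
If the urn is small, then, under $\P^*$,
\[
 \sup_F\ \inf_{D\text{ infinitely divisible}}\dK\bigl(\Law(S_nF),D\bigr)\to0 .
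\]
If, in addition, the urn is balanced and $\fm_0(E)$ is non-random, then the
left-hand side is $O(n^{-c})$ for some $c>0$.
\end{corollary}

We next describe the limit laws. Write $n^{\RR}=e^{(\log n)\RR}$. By
Lemma~\ref{Lfin}, the limit
\begin{equation}\label{Xi}
 \Xi(g)=\lim_{n\to\infty}\fm_n\bigl(n^{-\RR}g\bigr),\qquad g\in H_>,
\end{equation}
exists $\P^*$-a.s. It is a random linear form on a finite-dimensional space.

\begin{theorem}\label{T2}
Assume \textup{(R)}, \textup{(N)} and \textup{(QC)}. Let $F_n$ be arbitrary
measurable functions and $b_n$ real numbers. If $S_nF_n-b_n$ converges in
distribution under $\P^*$ along a subsequence, then the limit has the law of
\[
 \Xi(g)+X,
\]
where $g\in H_>$ and $X$ is infinitely divisible and independent of $\Xi$.
\end{theorem}

A sequence $(X_n)$ is \emph{shift-tight} if $(X_n-b_n)$ is tight for some
constants $b_n$. It is \emph{asymptotically normal} if
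$(X_n-b_n)/c_n\dto\cN(0,1)$ for some constants $b_n$ and $c_n>0$. Let $S'_nF$ be
the sum of $F$ over $n$ independent draws with law $\pi$.

\begin{theorem}\label{T3}
Suppose that the urn is small, and let $F$ and $F_n$ be measurable. The
following hold under $\P^*$.
\begin{enumerate}
\item[(i)] $(S_nF_n)$ is shift-tight if and only if $(S'_nF_n)$ is.
\item[(ii)] $(S_nF_n)$ is asymptotically normal if and only if $(S'_nF_n)$ is.
In particular, $(S_nF)$ is asymptotically normal if and only if the law of $F$
under $\pi$ is in the domain of attraction of the normal law.
\item[(iii)] If $(S_nF-b_n)/c_n$ converges in distribution to a non-degenerate
law, then this law is stable.
\end{enumerate}
\end{theorem}

For a small urn, \eqref{main} says that the conditional law of any statistic,
given a small initial fraction of the draws, is close to a non-random law. Our
last theorem shows that this forces the urn to be small.

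\begin{theorem}\label{T4}
Assume \textup{(R)} and \textup{(N)}, and that $\fm_nf/n\to\nu f$ in probability
for every bounded $f$. Suppose that the urn is not small. Then, for all
$T,\eta>0$, there is a bounded $F$ such that, with $k=\lceil ne^{-T}\rceil$,
\[
 \liminf_{n\to\infty}\ \inf_D\ \E\,\dK\bigl(\Law(S_nF\mid\cF_k),D\bigr)
 \ge\tfrac12-\eta ,
\]
where $D$ ranges over all probability measures on $\bbR$.
\end{theorem}

\begin{remark}
If $E$ is countable and $\nu$ charges every colour, then $\E\fm_0\le K\nu$ holds,
for $K$ large, for every finitely supported $\fm_0$. If $\nu$ is diffuse, the
initial balls must have random colours. A condition of this kind is natural,
because the approximating laws do not see $\nu$-null sets, while $F$ is
arbitrary.
\end{remark}

\begin{remark}
Our theorems do not contain those of \cite{JMV}, where the spectrum is taken in
another space and more general subtractions are allowed. We do not treat
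unbounded activities, and we have not tried to optimise $\delta$.
\end{remark}

\section{Proof of Theorem~\ref{T1}}\label{Spf1}

\subsection{Preliminary estimates}\label{SSprel}
For a function $F$ of a draw, let $\rr F(x)=a(x)\,\E F(x,R_x)$. Then
\[
 \RR=\rr\Delta,\qquad \nu\rr F=\pi F,\qquad \pi\Delta f=\nu f .
\]
By (R) we have $|\rho|\le\rho+2\delta_x$, so $\int|\rho|f\dd\pi\le C\nu f$ for
$f\ge0$. With Jensen's inequality, this shows that $\Delta:L^p(\nu)\to L^p(\pi)$
and $\rr:L^p(\pi)\to L^p(\nu)$ are bounded for $1\le p\le\infty$. Hence so is
$\RR$. The semigroup $P_t=e^{t\RR}$ is positive, because $\RR+K$ is, and
$\nu P_t=e^t\nu$. By (QC), $e^{-t}P_t1\to\nu(E)h$ in $L^2$, so $h\ge0$.

Let $\cK$ be the kernel of $\Pi$ in $L^2_0$. The next lemma is proved in
Appendix~\ref{App}.

\begin{lemma}\label{Lop}
There are $p\in(1,2)$ and $\gamma\in(0,1/2)$ such that $H\subset L^{2p}(\nu)$
and, for $t\ge0$,
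\begin{align}
 \norm{P_tf}_2&\le Ce^{(1/2-\gamma)t}\norm f_2,&&f\in\cK,\label{P2}\\
 \norm{P_tf}_p&\le Ce^{(1/p-\gamma)t}\norm f_p,&&f\in L^p_0.\label{Pp}
\end{align}
\end{lemma}

We fix $p$ and $\gamma$ from now on. Let $(\cG_t)$ be the filtration of the
continuous-time process, $\tau_n$ the time of the $n$th draw, and $N_t$ the
number of draws up to time $t$. Put $V_tF=S_{N_t}F$. The jump rate is at most
$K^2(1+N_t)$, so there is no explosion. We have
$\E Z_t=\E\fm_0P_t\le Ke^t\nu$, and $Z_s\le\fm_0+\sum_{i\le N_t}|\rho_i|$ for
$s\le t$. Hence
\begin{equation}\label{L1}
 \E V_tF\le Ce^t\pi F,\qquad \E\sup_{s\le t}Z_sf\le Ce^t\nu f,
 \qquad F,f\ge0 .
\end{equation}
In particular, null sets of $\nu$ and $\pi$ play no role.

For a family $(\Phi_s)$ of functions of a draw, consider the martingale
\[
 \int_0^t\Phi_s\dd\tV_s
 :=\sum_{i\le N_t}\Phi_{\tau_i}(Y_i,\rho_i)-\int_0^tZ_s\rr\Phi_s\dd s .
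\]
When $\Phi_s\in L^2$, its bracket is $\int_0^tZ_s\rr(\Phi_s^2)\dd s$. The
Burkholder--Davis--Gundy inequality and $(\sum x_i^2)^{r/2}\le\sum|x_i|^r$ give
\begin{equation}\label{BDG}
 \E\sup_{u\le t}\Bigl|\int_0^u\Phi_s\dd\tV_s\Bigr|^r
 \le C\int_0^te^s\norm{\Phi_s}_r^r\dd s,\qquad r\in\{p,2\}.
\end{equation}
Given $F$, put $g_u=\int_0^uP_v\rr F\dd v$. The processes
$s\mapsto Z_sP_{t-s}f$ and $s\mapsto V_sF+Z_sg_{t-s}$ have zero drift, so
\begin{align}
 Z_tf&=\fm_0P_tf+\int_0^t\Delta P_{t-s}f\dd\tV_s,\label{repZ}\\
 V_tF&=\fm_0g_t+\int_0^t(F+\Delta g_{t-s})\dd\tV_s.\label{repV}
\end{align}
These identities extend from bounded to integrable functions by \eqref{L1}.

\begin{lemma}\label{Lmom}
The following bounds hold, with constants that depend on $\fm_0$ only through
$K$.
\begin{enumerate}
\item[(i)] If $\rr F\in\cK$ and $f\in\cK$, then
\[
 \E\sup_{s\le t}|V_sF|^2\le Ce^t\norm F_2^2,\qquad
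 \E\sup_{s\le t}|Z_sf|^2\le Ce^t\norm f_2^2 .
\]
\item[(ii)] For every $f\in L^p(\nu)$, \
$\E\sup_{s\le t}|Z_sf-N_s\nu f|^p\le Ce^t\norm f_p^p$.
\item[(iii)] $\E\sup_{s\ge t}|W_s-W|^2\le Ce^{-t}$ and
$\E\sup_{s\le t}|N_s-We^s|^p\le Ce^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(r,\mathcal X)$ be $(2,\cK)$ or $(p,L^p_0)$. For $f\in\mathcal X$,
\eqref{repZ}, \eqref{BDG} and Lemma~\ref{Lop} give
\[
 \E|Z_tf|^r\le C\norm{P_tf}_r^r+C\int_0^te^s\norm{P_{t-s}f}_r^r\dd s
 \le Ce^t\norm f_r^r .
\]
Suppose that $\rr F\in\mathcal X$. Since
$V_sF=\int_0^sF\dd\tV+\int_0^sZ_u\rr F\dd u$, it follows from \eqref{BDG} and
Minkowski's inequality that $\E\sup_{s\le t}|V_sF|^r\le Ce^t\norm F_r^r$. Parts
(i) and (ii) now follow from
\[
 Z_sf=\fm_0f+V_s\Delta f,\qquad Z_sf-N_s\nu f=\fm_0f+V_s(\Delta f-\nu f).
\]
By \eqref{repZ}, $W_t=\fm_0h+\int_0^te^{-s}\Delta h\dd\tV_s$, and this gives the
first bound in (iii). Summing over unit intervals, we see that
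$\sup_{s\le t}|Z_sh-We^s|$ has $L^2$-norm at most $Ce^{t/2}$. The second bound
follows from this and (ii) with $f=h$.
\end{proof}

We record two consequences. First,
\begin{equation}\label{LLN}
 \E|Z_tf-We^t\nu f|^p\le Ce^t\norm f_p^p .
\end{equation}
Second, $e^{-t}N_t\to W$ a.s.\ by the Borel--Cantelli lemma, so that
\begin{equation}\label{tau}
 \tau_n-\log n\to-\log W\qquad\P^*\text{-a.s.}
\end{equation}

\subsection{Blocks}
The process started from a measure $\mu$ has the branching property. Under (R2),
its draws during $[0,T]$ form a union of independent blocks, one with law
$\BB_x$ for each ball $x$ of $\mu$. Under (R1), the draws made from the initial
mass $\mu$ form a Poisson process, and each starts an independent copy of the
process. The draws during $[0,T]$ are then the union of a Poisson process of
blocks with intensity $\mu\BB$.

Apply \eqref{repV} to the process started from $\delta_x$. For $G\in L^2(\pi)$,
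with $g_u=\int_0^uP_v\rr G\dd v$, we obtain for $\nu$-a.e.\ $x$
\begin{equation}\label{block}
\begin{aligned}
 \BB_x[VG]&=g_T(x),\\
 \BB_x[(VG)^2]&=\one_{\mathrm{(R2)}}\,g_T(x)^2
 +\int_0^TP_{T-u}\rr\bigl((G+\Delta g_u)^2\bigr)(x)\dd u .
\end{aligned}
\end{equation}

The measure $\nu\BB$ is built from a process whose initial state has mean
proportional to $\nu$. This state is $\delta_x$ with $x\sim\nu/\nu(E)$ under
(R2), and $\rho$ with $(x,\rho)\sim\pi$ under (R1). We call this the
\emph{stationary start}. It satisfies (R) and (N), possibly with a larger $K$,
so Lemma~\ref{Lmom} applies to it.

The next lemma says that the terms within a block cannot cancel too often.

\begin{lemma}\label{Lcancel}
Let $\chi(y)=1\wedge y^2$ or $\chi(y)=\one\{|y|>1\}$. For $T\ge2$ and every
measurable $F$,
\[
 \int\chi(2y)\,\Lambda_T(F)(\mathrm dy)\ge c\,\bigl(1\wedge e^T\pi\chi(F)\bigr).
\]
\end{lemma}

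\begin{proof}
Let $X_j$ be finitely many independent variables, $X_j'$ independent copies, and
$S,S'$ their sums. Put $\alpha=\sum_j\E\chi(X_j-X_j')$. We claim that, for every
$z\in\bbR$,
\begin{equation}\label{sym}
 2\,\E\chi\bigl(2(z+S)\bigr)\ge\E\chi(S-S')\ge c(1\wedge\alpha).
\end{equation}
The first inequality holds because $\chi(u-v)\le\chi(2u)+\chi(2v)$. For the
indicator, the second follows from L\'evy's inequality
$\P(\max_j|X_j-X'_j|>1)\le2\P(|S-S'|>1)$. For $1\wedge y^2$, which is comparable
to $\int_0^1(1-\cos ty)\dd t$, put $U(t)=\sum_j(1-|\E e^{\mathrm itX_j}|^2)$.
Then $U\le2\alpha$ on $[0,1]$ and $\int_0^1U\ge c\alpha$. By concavity,
\[
 \E\chi(S-S')\ge c\int_0^1\bigl(1-e^{-U(t)}\bigr)\dd t\ge c(1-e^{-2\alpha}).
\]

Let $f=\rr\chi(F)$. Consider the stationary start, take $t\in[T-1,T]$, and
condition on $\cG_{t-1}$. Split $Z_{t-1}$ into pieces $\mu_j$ of mass at most
$1$, which under (R2) are the balls. Let $X_j$ be the contribution of $\mu_j$ to
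$V_tF-V_{t-1}F$. In unit time, $\mu_j$ produces no draw with probability at
least $c$. It produces exactly one draw, lying in $(\mathrm dx,\mathrm d\rho)$,
with probability at least $c\,a(x)\mu_j(\mathrm dx)\P(R_x\in\mathrm d\rho)$.
Hence $\E\chi(X_j-X'_j)\ge c\mu_jf$. By \eqref{sym}, for any $\cG_0$-measurable
$z$,
\[
 \E\chi\bigl(2(z+V_tF)\bigr)\ge c\,\E[1\wedge X],\qquad X:=Z_{t-1}f .
\]
Put $\beta=e^T\pi\chi(F)$. Then $\E X\ge c\beta$. Since $f$ is bounded,
\eqref{LLN} gives $\E X^p\le C(\beta+\beta^p)$. For $y\ge1$ we have
$\E X\le y\,\E[1\wedge X]+y^{1-p}\E X^p$. Taking $y$ to be a large constant times
$1\vee\beta$ yields $\E[1\wedge X]\ge c(1\wedge\beta)$. Under (R2), take $t=T$
and $z=0$. Under (R1), take $z=F(x,\rho)$ and integrate over $t\in[T-1,T]$.
\end{proof}

\subsection{Approximation in a smooth distance}
Fix a smooth non-increasing function $\varphi$ that equals $1$ on $(-\infty,0]$
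and $0$ on $[1,\infty)$. Put $\varphi_y=\varphi(\cdot-y)$ and, for a finite
signed measure $\mu$ on $\bbR$, let $\norm\mu_\varphi=\sup_y|\mu\varphi_y|$.
Convolution with a probability measure does not increase this seminorm.

\begin{definition}
A function $F$ is \emph{$(n,M)$-tame} if $F=G+B$, where $\rr G\in\cK$ and
\[
 n\,\pi\bigl(G^2+|G|^{2p}+\one\{B\ne0\}\bigr)\le M .
\]
\end{definition}

Nothing is assumed about the size of $B$. Fix $\eps>0$ so small that
$n/k\le n^\eps$ implies
\begin{equation}\label{kT}
 k^{p-1}\ge e^{4T},\qquad T=\log(n/k).
\end{equation}

\begin{proposition}\label{Pcore}
Let $e\le n/k\le n^\eps$, $M\ge1$ and $0<w\le1$. If $F$ is $(n,M)$-tame, then
\[
 \E\Bigl[\bigl\lVert\Law(S_nF\mid\cF_k)-\CP(k\Lambda_T(F))\bigr\rVert_\varphi;\
 W>w\Bigr]\le C(M/w)^Ce^{-cT}.
\]
\end{proposition}

\begin{proof}
Call a number \emph{negligible} if it satisfies a bound of the form on the
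right. Put
\[
 s_*=\log(2k/w),\quad t_*=s_*+T+1,\quad \Omega=\{\tau_k\le s_*\},\quad
 \zeta=\tau_k+T,\quad \eta=e^{-T}.
\]
On $\Omega$, the conditional laws of $S_nF$ given $\cF_k$ and given
$\cG_{\tau_k}$ agree. Let $\mu_k$ be the conditional law of
$V_\zeta F-V_{\tau_k}F$ given $\cG_{\tau_k}$. It is the law of $V_TF$ for the
process started from $\fm_k$.

\medskip\noindent\textbf{Step 1: replacing $S_nF$ by $V_\zeta F-V_{\tau_k}F$.}
Let $\Omega'$ be the event that $|N_s-We^s|\le\eta k/10$ for all $s\le t_*$. By
Lemma~\ref{Lmom}(iii) and \eqref{kT},
\[
 1-\P(\Omega')\le C(n/w)(\eta k)^{-p}\le Cw^{-1}e^{-T}.
\]
On $\Omega'\cap\{W>w\}$ we have $N_{s_*}>k$, so $\Omega$ holds. It is therefore
enough to bound the expectation over $\Omega$. On $\Omega\cap\Omega'$ we have
$|k-We^{\tau_k}|\le\eta k/10$. Hence
$|N_{\zeta\pm\eta}-ne^{\pm\eta}|\le\eta n/5$, which implies
$|\tau_n-\zeta|\le\eta$. On this event, therefore,
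\begin{equation}\label{window}
 \bigl|S_nF-(V_\zeta F-V_{\tau_k}F)\bigr|
 \le\sup_{s\le s_*}|V_sF|+2\sup_{|s-\zeta|\le\eta}|V_sF-V_{\zeta-\eta}F| .
\end{equation}
By Lemma~\ref{Lmom}(i) and \eqref{L1}, both $\E\sup_{s\le s_*}|V_sG|^2$ and
$\E V_{s_*}\one\{B\ne0\}$ are at most $C(M/w)e^{-T}$. Next, $\zeta-\eta\ge\tau_k$
is a stopping time and $\Omega\in\cG_{\tau_k}$. Thus, for $\Phi\ge0$,
\[
 \E[V_{\zeta+\eta}\Phi-V_{\zeta-\eta}\Phi;\Omega]
 \le2\eta\,\E\sup_{s\le t_*}Z_s\rr\Phi\le C\eta(n/w)\pi\Phi .
\]
With $\Phi=\one\{B\ne0\}$, this bounds the probability that $B$ contributes to
the last term of \eqref{window}. With $\Phi=G^2$ and Doob's inequality, it bounds
the martingale part of the contribution of $G$. The drift part is at most
$2\eta\sup_{s\le t_*}|Z_s\rr G|$, which has second moment at most $C\eta^2M/w$ by
Lemma~\ref{Lmom}(i). Since $\varphi$ is bounded and Lipschitz,
$\E[\norm{\Law(S_nF\mid\cF_k)-\mu_k}_\varphi;\Omega]$ is negligible.

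\medskip\noindent\textbf{Step 2: a law of large numbers for $\fm_k$.}
Let $g_u=\int_0^uP_v\rr G\dd v$, which belongs to $\cK$, and put
\[
 q(x)=\BB_x\bigl[(VG)^2+\one\{VB\ne0\}\bigr],\qquad
 \Gamma_u=\rr\bigl((G+\Delta g_u)^2+\one\{B\ne0\}\bigr).
\]
By \eqref{P2}, and because $\RR$ is bounded on $L^{2p}(\nu)$,
\begin{equation}\label{Gamma}
 \norm{g_u}_2^2+\nu\Gamma_u\le Ce^{(1-2\gamma)u}M/n,\qquad
 \norm{\Gamma_u}_p^p\le Ce^{Cu}M/n .
\end{equation}
By \eqref{block}, for any $u_0\in[0,T]$ we have $q\le q_1+q_2$, where
\[
 q_1=g_T^2+\int_{u_0}^TP_{T-u}\Gamma_u\dd u,\qquad
 q_2=\int_0^{u_0}P_{T-u}\Gamma_u\dd u .
\]
Since $ke^T=n$, the first bound in \eqref{Gamma} gives $k\nu q\le CM$ and
$k\nu q_1\le CMe^{-2\gamma u_0}$. Applying \eqref{Pp} to
$\Gamma_u-(\nu\Gamma_u)h$, we get
\[
 \norm{P_{T-u}\Gamma_u}_p\le Ce^T\nu\Gamma_u+Ce^{(1/p-\gamma)T}\norm{\Gamma_u}_p .
\]
Together with \eqref{Gamma} and \eqref{kT}, this gives
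\[
 k^{1/p}\norm{q_2}_p\le CMe^{Cu_0}\bigl(k^{1/p-1}+e^{-\gamma T}\bigr)
 \le CMe^{Cu_0-\gamma T}.
\]
We choose $u_0$ to be a small fixed multiple of $T$. Then
\begin{equation}\label{q12}
 k\nu q_1\quad\text{and}\quad k\nu(q_2^p)\quad\text{are negligible.}
\end{equation}
Any $f$ with $|f|\le q$ is a sum $f_1+f_2$ with $|f_i|\le q_i$. We use \eqref{L1}
for $f_1$ and Lemma~\ref{Lmom}(ii) for $f_2$, and recall that $N_{\tau_k}=k$.
This yields
\begin{equation}\label{pointwise}
 \E\bigl[|\fm_kf-k\nu f|;\Omega\bigr]
 \le C(k/w)\nu q_1+C(k/w)^{1/p}\norm{q_2}_p\le C(M/w)^Ce^{-c_1T}
\end{equation}
for some $c_1>0$.

Now let $\Theta$ be a kernel from $E$ to $\bbR$ with $\Theta_x(\bbR)\le q(x)$.
Let $\operatorname{err}(\Theta)$ be the supremum of
$|\fm_k\Theta(I)-k\nu\Theta(I)|$ over the sets $I=(-\infty,y)$, $(-\infty,y]$ and
$\bbR$. The measure $k\nu\Theta$ is non-random and has mass at most $CM$. For
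$J\ge1$, we can therefore choose $J$ points such that each complementary open
interval has mass at most $CM/J$. By monotonicity, $\operatorname{err}(\Theta)$
is at most $CM/J$ plus the largest error over the $2J+1$ sets $I$ given by these
points and $\bbR$. Taking $J=\lceil e^{c_1T/2}\rceil$ and using
\eqref{pointwise}, we find that
\begin{equation}\label{GC}
 \E[\operatorname{err}(\Theta);\Omega]\quad\text{is negligible.}
\end{equation}

\medskip\noindent\textbf{Step 3: comparing two compound Poisson laws.}
Let $\Lambda=k\Lambda_T(F)$, and let $\Lambda'$ be the image of $\fm_k\BB$ under
$VF$. In the convolution algebra,
$e^\alpha-e^\beta=(\alpha-\beta)*\int_0^1e^{s\alpha+(1-s)\beta}\dd s$. Hence
\begin{equation}\label{duhamel}
 \norm{\CP(\Lambda')-\CP(\Lambda)}_\varphi
 \le\sup_y\bigl|(\fm_k-k\nu)\BB\,[\varphi_y(VF)-\varphi_y(0)]\bigr| .
\end{equation}
Define $\psi_y$ by $\varphi_y(u)=\varphi_y(0)+u\varphi_y'(0)+u^2\psi_y(u)$. Then
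$|\psi_y|\le C$ and $|\psi'_y(u)|\le C/(1+u^2)$, uniformly in $y$. We have
\[
 \varphi_y(VF)-\varphi_y(0)=\varphi_y'(0)VG+(VG)^2\psi_y(VG)
 +\one\{VB\ne0\}\bigl(\varphi_y(VF)-\varphi_y(VG)\bigr).
\]
The functions $\psi_y$ and $\varphi_y$ are uniformly bounded and have uniformly
bounded variation, and $\nu g_T=0$. Integration by parts therefore bounds the
right-hand side of \eqref{duhamel} by
$C|\fm_kg_T|+C\sum_{i=1}^3\operatorname{err}(\Theta^i)$, where
\begin{gather*}
 \Theta^1_x(I)=\BB_x[(VG)^2;VG\in I],\qquad
 \Theta^2_x(I)=\BB_x(VB\ne0,\,VF\in I),\\
 \Theta^3_x(I)=\BB_x(VB\ne0,\,VG\in I).
\end{gather*}
By Lemma~\ref{Lmom}(i) and \eqref{Gamma},
$\E[|\fm_kg_T|^2;\Omega]\le C(M/w)e^{-2\gamma T}$. With \eqref{GC}, this shows
that $\E[\norm{\CP(\Lambda')-\CP(\Lambda)}_\varphi;\Omega]$ is negligible. Under
(R1) we have $\mu_k=\CP(\Lambda')$, and the proof is complete.

\medskip\noindent\textbf{Step 4: accompanying laws under (R2).}
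Let $\delta_0+U_x$ be the law of $VF$ under $\BB_x$. Then $\mu_k$ is the
convolution of the laws $\delta_0+U_x$ over the balls $x$ of $\fm_k$, and
$\CP(\Lambda')$ is the convolution of the laws $e^{U_x}$. Put
$v=1\wedge(|g_T|+q)$. Taylor's formula gives
$|U_x\Phi|\le Cv(x)\norm\Phi_{C^2}$ for smooth $\Phi$. We apply this first to the
translates of $\varphi,\varphi',\varphi''$, and then to
$\Phi=\int\varphi_y(\cdot+z)U_x(\mathrm dz)$. The result is
$\norm{U_x*U_x}_\varphi\le Cv(x)^2$. Since
\[
 e^{U_x}-\delta_0-U_x=U_x*U_x*\int_0^1(1-s)e^{sU_x}\dd s,
\]
replacing the factors one at a time gives
$\norm{\mu_k-\CP(\Lambda')}_\varphi\le C\fm_k(v^2)$. Finally,
$v^2\le C(q_1+q_2^p)$, so $\E[\fm_k(v^2);\Omega]$ is negligible by \eqref{L1}
and \eqref{q12}.
\end{proof}

\subsection{Choice of scale and end of the proof}\label{SSend}
Let $\cL=\{b+\Delta g:b\in\bbR,\ g\in H\}$. This is a finite-dimensional subspace
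of $L^{2p}(\pi)$. As $\RR$ is invertible on $H$, we can define a bounded operator
$\LL:L^2(\pi)\to\cL$ by
\[
 \LL G=\pi G+\Delta\RR^{-1}\Pi\,\rr(G-\pi G).
\]
It satisfies $\rr(G-\LL G)=(1-\Pi)\rr(G-\pi G)\in\cK$. For a measurable $F$ and
$s>0$, let
\[
 \varrho(s)=\varrho_{n,F}(s)=\inf_{L\in\cL}\,n\,\pi\bigl(1\wedge(F-L)^2/s^2\bigr).
\]
This function is non-increasing, tends to $0$ as $s\to\infty$, and satisfies
$\varrho(s/2)\le4\varrho(s)$.

\begin{lemma}\label{Lscale}
Let $1\le M\le n$ and suppose that $\varrho(s)\le M$. Then there is $L\in\cL$
such that $(F-L)/s$ is $(n,CM)$-tame.
\end{lemma}

\begin{proof}
After subtracting an element of $\cL$ and dividing by $s$, we may assume that
$s=1$ and $n\pi(1\wedge F^2)\le2M$. Put $B=F\one\{|F|>1\}$, $G_0=F-B$ and
$L=\LL G_0$. Then $n\pi(B\ne0)\le2M$ and $n\pi|G_0|^{2p}\le n\pi G_0^2\le2M$. Also
$\norm L_{2p}\le C\norm{G_0}_2\le C\sqrt{M/n}$. Hence $F-L=(G_0-L)+B$ is a
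decomposition of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Put $M=e^{2\delta T}$ and $w=e^{-\delta T}$. We take $\delta\in(0,1/4)$ so small
that the bound of Proposition~\ref{Pcore} for $(n,CM)$-tame functions is at most
$Ce^{-\delta T}$. We may assume that $T$ is large, since otherwise \eqref{main}
is trivial. Then $M\le k$ and $M/n$ is small. There are two cases.

\smallskip\emph{Case 1: $\varrho(s)>M$ for some $s$.}
Then we can choose $s$ with $M/4<\varrho(s)\le M$. The statement is invariant
under scaling of $F$, so assume that $s=1$. Take $L$ from Lemma~\ref{Lscale}, and
put $F^\circ=F-L$ and $D=\CP(k\Lambda_T(F^\circ))$. By the definition of
$\varrho$, we have $n\pi(1\wedge(F^\circ)^2)>M/4$. The concentration function
$Q(D)=\sup_yD[y,y+1]$ of an infinitely divisible law with L\'evy measure
$\Lambda$ is at most $C(\int1\wedge y^2\dd\Lambda)^{-1/2}$, with an absolute
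constant $C$; see \cite[Chapter~III]{Pe}. By Lemma~\ref{Lcancel},
\[
 Q(D)\le C(k\wedge M)^{-1/2}=Ce^{-\delta T}.
\]
Since $\varphi_{y-1}\le\one_{(-\infty,y]}\le\varphi_y$, every probability measure
$\mu$ satisfies $\dK(\mu,D)\le\norm{\mu-D}_\varphi+Q(D)$. Now \eqref{main}
follows from Proposition~\ref{Pcore}.

\smallskip\emph{Case 2: $\varrho(s)\le M$ for all $s$.}
For $s\le1$, choose $L_s\in\cL$ with $\pi(|F-L_s|>s)\le2M/n$. Then
$\pi(|L_s-L_1|>2)\le4M/n$. The norms of $L^2$ and $L^{2p}$ are equivalent on
$\cL$, so the Paley--Zygmund inequality gives $\pi(|L|>c\norm L_2)\ge c$ for
every non-zero $L\in\cL$. As $M/n$ is small, the family $(L_s)$ is bounded. Let
$L$ be a limit point as $s\to0$, and put $F^\circ=F-L$. Then
$n\pi(F^\circ\ne0)\le2M$. Hence $jF^\circ$ is $(n,2M)$-tame, with $G=0$, for every
$j\ge1$. For any random variables $X$ and $X'$,
\[
 \dK(\Law X,\Law X')\le\liminf_{j\to\infty}\norm{\Law(jX)-\Law(jX')}_\varphi .
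\]
Thus \eqref{main} follows from Proposition~\ref{Pcore} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Take $k=\lceil n^{1-\eps}\rceil$ in Theorem~\ref{T1}, where now $g=0$. The
conditional laws given $\cG_{\tau_k}$ under $\P$ and under $\P^*$ differ in total
variation by at most $2\P(W=0\mid\cG_{\tau_k})$. This tends to $0$ $\P^*$-a.s.\ by
L\'evy's zero--one law, and the first claim follows. In the balanced case $W$ has
a Gamma law, so $\P(W\le w)\le Cw^c$. This gives the rate.
\end{proof}

\section{Proofs of Theorems~\ref{T2} and~\ref{T3}}\label{Spf2}

In this section, limits are taken under $\P^*$ unless we say otherwise, and $n$
may run through a subsequence. We let $k=k_n$ be any integers such that
$T=\log(n/k)\to\infty$ and $T=o(\log n)$.

\subsection{Tame sequences}
A sequence $(F_n)$ is \emph{tame} if $F_n$ is $(n,M)$-tame for some $M$ that does
not depend on $n$.

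\begin{lemma}\label{Ltame}
Let $(F_n)$ be tame, let $D_n=\CP(k\Lambda_T(F_n))$, and let $A_n$ be
$\cG_{\tau_k}$-measurable. Then
\[
 \dL\bigl(\Law(A_n+S_nF_n),\,\Law(A_n)*D_n\bigr)\to0 .
\]
\end{lemma}

\begin{proof}
Fix $j\ge1$ and apply Proposition~\ref{Pcore} to $jF_n$, letting first
$n\to\infty$ and then $w\to0$. We pass from $\P$ to $\P^*$ as in the proof of
Corollary~\ref{C1}, shift the conditional law by $jA_n$, and take expectations.
It remains to note that
$\dL(\Law X,\Law X')\le1/j+\norm{\Law(jX)-\Law(jX')}_\varphi$.
\end{proof}

For $G\in L^2(\pi)$ with $\rr G\in\cK$, put
\begin{equation}\label{sigma}
 \sigma^2(G)=\int_0^\infty e^{-u}\norm{G+\Delta g_u}_2^2\dd u,\qquad
 g_u=\int_0^uP_v\rr G\dd v .
\end{equation}
Then $c\norm G_2^2\le\sigma^2(G)\le C\norm G_2^2$. The upper bound comes from
\eqref{P2}, and the lower bound from small values of $u$.

\begin{lemma}\label{Lgauss}
Suppose that $\rr G_n\in\cK$, $n\pi G_n^2=O(1)$ and $n\pi|G_n|^{2p}\to0$. Then
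the L\'evy distance between $\Law(S_nG_n)$ and $\cN(0,n\sigma^2(G_n))$ tends to
$0$.
\end{lemma}

\begin{proof}
By \eqref{block} and \eqref{P2}, $\CP(k\Lambda_T(G_n))$ has mean $0$ and variance
$n\sigma^2(G_n)+o(1)$. Consider \eqref{repV} for the stationary start and
$t\le T$, and write $\Phi_s=G_n+\Delta g_{t-s}$. The sum of the squared jumps of
the martingale is
\[
 \int_0^t\Phi_s^2\dd\tV_s+\int_0^tZ_s\rr(\Phi_s^2)\dd s .
\]
By \eqref{BDG} and \eqref{LLN}, it has $L^p$-norm at most
$Ce^{CT}\norm{G_n}_{2p}^2$. The Burkholder--Davis--Gundy inequality then gives
$k\int|y|^{2p}\dd\Lambda_T(G_n)\le Ce^{CT}n\pi|G_n|^{2p}$. This tends to $0$ if
$T$ grows slowly enough. Lyapunov's condition thus holds for the compound Poisson
laws, and Lemma~\ref{Ltame} concludes the proof.
\end{proof}

\subsection{The finite-dimensional part}
We need the martingale central limit theorem in the following conditional form.
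Let $X^n$ be square integrable martingales started at $0$, and let
$\mathcal A_n$ be their initial $\sigma$-fields. Suppose that the expected sum of
the $2p$th absolute powers of the jumps of $X^n$ tends to $0$. Suppose also that
$\langle X^n\rangle_\infty$ and some $\mathcal A_n$-measurable variables converge
in probability to the same limit $\eta$. Then
$\Law(X^n_\infty\mid\mathcal A_n)\to\cN(0,\eta)$ in probability. This is the
usual theorem \cite[Chapter~VIII]{JS}, applied under the conditional
probabilities along subsequences. It extends to vectors by the Cram\'er--Wold
device. We always apply it under $\P$.

For $g\in H$, write $g=g^>+g^=$ according to $H=H_>\oplus H_=$. For $g\in H_=$,
put
\[
 \sigma_n^2(g)=n\int_0^{\log n}e^{-u}\norm{\Delta P_ug}_2^2\dd u .
\]
Since $\rr\Delta=\RR$ is invertible on $H$, $\norm{\Delta g}_2$ is a norm on $H$.

\begin{lemma}\label{Lfin}
\begin{enumerate}
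\item[(i)] The limit \eqref{Xi} exists $\P^*$-a.s. If $g\ne0$, then $\Xi(g)$ is
not a.s.\ constant.
\item[(ii)] Let $g_n\in H$ satisfy $n^{\RR}g_n^>\to g$ and
$\sigma_n(g_n^=)\to\sigma$. Then $S_n\Delta g_n\dto\Xi(g)+\sigma\xi$, where $\xi$
is standard normal and independent of $\Xi$. Moreover, $S_n\Delta g_n-A_n\to0$ in
probability for some $\cG_{\tau_k}$-measurable $A_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in H$, \eqref{repZ} shows that
\[
 \cM_t(g):=Z_tP_{-t}g=\fm_0g+\int_0^t\Delta P_{-s}g\dd\tV_s
\]
is a martingale, and it is linear in $g$.

(i) On $H_>$ we have $\norm{P_{-s}}^2\le Ce^{-(1+c)s}$, so $\cM_t$ converges
a.s.\ and in $L^2$. By \eqref{tau},
\[
 \fm_n(n^{-\RR}g)=\cM_{\tau_n}(P_{\tau_n-\log n}g)\to\cM_\infty(W^{-\RR}g)=\Xi(g).
\]
Consider the random linear form
$J_t(u)=e^{-t/2}\int_t^\infty\Delta P_{t-s}u\dd\tV_s$ on $H_>$. By \eqref{LLN} and
$H\subset L^{2p}$, its bracket converges in $L^1$, as $t\to\infty$, to
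\[
 W\int_0^\infty e^v\norm{\Delta P_{-v}u}_2^2\dd v .
\]
The expected sum of the $2p$th powers of its jumps is $O(e^{(1-p)t})$. Hence
$\Law(J_t\mid\cG_t)$ converges in probability to a Gaussian law, which is
non-degenerate on $\{W>0\}$.

Suppose that $\Xi(g)$ is $\P^*$-a.s.\ equal to a constant $y$, with $g\neq0$. Put
$g^t=W_t^{-\RR}g$ and $f_t=P_{-t}g^t$, which are $\cG_t$-measurable. By
Lemma~\ref{Lmom}(iii), $\cM_\infty(g^t)=y+O_{\P^*}(e^{-t/2})$. Also
$\norm{P_t}\le Ce^{(1-c)t}$ on $H$, so $e^t\norm{f_t}\to\infty$. Therefore
\[
 J_t\Bigl(\frac{f_t}{\norm{f_t}}\Bigr)
 =\frac{\cM_\infty(g^t)-\cM_t(g^t)}{e^{t/2}\norm{f_t}}
 =\frac{y-\cM_t(g^t)}{e^{t/2}\norm{f_t}}+o_{\P^*}(1).
\]
The last fraction is $\cG_t$-measurable. This contradicts the non-degeneracy of
the conditional limit law of $J_t$.

(ii) We have $\fm_ng_n^>\to\Xi(g)$, and the same is true of the
$\cG_{\tau_k}$-measurable variable $\fm_k(k^{-\RR}g)$. We turn to $g_n^=$, and
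write $\ell=\log n$. On $H_=$, the operator $\RR-1/2$ has purely imaginary
spectrum. By the Jordan decomposition, $e^{-u}\norm{P_ug_n^=}^2$ is therefore
comparable to a non-negative polynomial in $u$ of bounded degree. The supremum of
such a polynomial on $[-2\ell,2\ell]$ is at most $C$ times its average on
$[0,\ell]$. Hence
\begin{equation}\label{poly}
 \norm{P_ug_n^=}^2\le Ce^u/(n\ell),\qquad|u|\le2\ell .
\end{equation}
In particular $g_n\to0$, so that $\fm_0g_n\to0$.

For $A$ in the finite-dimensional algebra of polynomials in $\RR$ on $H_=$, put
$X^n_t(A)=\cM_t(AP_\ell g_n^=)$. By \eqref{BDG} and \eqref{poly}, the oscillation
of $X^n$ over a subinterval of $[0,2\ell]$ of length $v$ has second moment at
most $Cv/\ell$. By \eqref{tau}, it follows that $X^n_{\sqrt\ell}$,
$X^n_{\tau_n}-X^n_\ell$ and $X^n_{\tau_k}-X^n_\ell$ tend to $0$ in probability,
and that $X^n_\ell$ is tight. Thus
\[
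 \fm_ng_n^==X^n_{\tau_n}(P_{\tau_n-\ell})
 =X^n_\ell(W^{-\RR})+o_{\P^*}(1)
 =X^n_{\tau_k}(P_{\tau_k-\log k})+o_{\P^*}(1).
\]
This proves the last assertion of (ii).

Passing to a subsequence, assume that the quadratic forms
$\int_0^\ell e^s\norm{\Delta AP_{\ell-s}g_n^=}_2^2\dd s$ converge to a form
$\mathfrak q(A)$. A change of variables and \eqref{poly} give
$\mathfrak q(P_v)=e^v\sigma^2$ for all $v\in\bbR$. By \eqref{LLN} and
\eqref{poly}, the bracket of $X^n_\ell(A)-X^n_{\sqrt\ell}(A)$ tends to
$W\mathfrak q(A)$, and the expected sum of the $2p$th powers of the jumps is
$O(\ell^{-p})$. So, given $\cG_{\sqrt\ell}$, the form $X^n_\ell$ is
asymptotically centred Gaussian with covariance $W\mathfrak q$. The variables $W$
and $\Xi$ are limits of $\cG_{\sqrt\ell}$-measurable ones, and
$W\mathfrak q(W^{-\RR})=\sigma^2$. The result follows.
\end{proof}

\begin{remark}\label{Rtri}
Let $F\in L^2(\pi)$ be fixed, and write $\LL F=\pi F+\Delta g$. Then
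\[
 n^{-1/2}\bigl(S_nF-n\pi F-\fm_ng\bigr)\dto\cN\bigl(0,\sigma^2(F-\LL F)\bigr).
\]
For bounded $F$ this is Lemma~\ref{Lgauss}, and the general case follows by
approximation from Lemma~\ref{Lmom}(i) and \eqref{tau}. The term $\fm_ng$ is
described by Lemma~\ref{Lfin}. This gives the small, critical and large regimes
under a second moment only.
\end{remark}

\subsection{Proof of Theorem~\ref{T2}}
Say that a sequence of laws \emph{degenerates} if suitable shifts of them
converge to $\delta_0$. If a sequence of convolutions degenerates, or is
shift-tight, then so does each factor. If $\CP(\Lambda_n)$ degenerates, then
$\int1\wedge y^2\dd\Lambda_n\to0$.

Let $s_n$ be the least element of $\{1,2,4,\dots\}$ with
$\varrho_{n,F_n}(s_n)\le1$. By Lemma~\ref{Lscale},
\begin{equation}\label{decomp}
 F_n=b_n'+\Delta g_n+s_nF_n^\circ,
\end{equation}
where $g_n\in H$ and $(F_n^\circ)$ is tame. If $s_n>1$, then
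$n\pi(1\wedge(F_n^\circ)^2)\ge\varrho_{n,F_n}(s_n)>1/4$. Put
\[
 \beta_n=s_n+\norm{n^{\RR}g_n^>}+\sigma_n(g_n^=).
\]
Pass to a subsequence along which $n^{\RR}g_n^>/\beta_n\to g$,
$\sigma_n(g_n^=)/\beta_n\to\sigma$ and $\beta_n\to\beta\in[1,\infty]$. Let
$D_n=\CP(k\Lambda_T(s_nF^\circ_n/\beta_n))$. By Lemmas~\ref{Ltame}
and~\ref{Lfin}(ii),
\begin{equation}\label{conv}
 \dL\Bigl(\Law\bigl((S_nF_n-nb'_n)/\beta_n\bigr),\
 \Law\bigl(\Xi(g)+\sigma\xi\bigr)*D_n\Bigr)\to0 .
\end{equation}

Suppose that $\beta=\infty$. Since $(S_nF_n)$ is shift-tight, the laws in
\eqref{conv} degenerate. By Lemma~\ref{Lfin}(i), this forces $g=0$ and
$\sigma=0$, so $s_n/\beta_n\to1$. The laws $D_n$ degenerate as well. But $s_n>1$
for large $n$, so Lemma~\ref{Lcancel} shows that the integral of $1\wedge y^2$
against the L\'evy measure of $D_n$ stays away from $0$. This is a contradiction.

Hence $\beta<\infty$, and $(D_n)$ is shift-tight by \eqref{conv}. Along a further
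subsequence, the appropriate shifts of $D_n$ converge, and their limit is
infinitely divisible. We absorb $\sigma\xi$ into this limit and multiply by
$\beta$. \qed

\subsection{Proof of Theorem~\ref{T3}}
Now $H=\{0\}$ and $\cK=L^2_0$. The argument that excluded $\beta=\infty$ used
only shift-tightness, and it applies along every subsequence. It therefore shows
that
\begin{equation}\label{tt}
 \text{if $(S_nF_n)$ is shift-tight, then $(F_n-b'_n)$ is tame for some
 constants $b'_n$.}
\end{equation}
We use the classical criteria for degenerate and normal limits of sums of
i.i.d.\ variables; see \cite[Chapter~IV]{Pe}.

(i) A sequence $(X_n)$ is shift-tight if and only if $X_n/c_n$ degenerates
whenever $c_n\to\infty$. It is thus enough to show that $S_nF_n$ degenerates if
and only if $S'_nF_n$ does. The latter is equivalent to
\begin{equation}\label{deg}
 n\,\pi\bigl(1\wedge(F_n-b'_n)^2\bigr)\to0\quad\text{for some constants }b'_n .
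\end{equation}
Suppose that \eqref{deg} holds, and truncate $F_n-b'_n$ at level $1$. By
\eqref{L1} and \eqref{tau}, the truncation changes the sum with probability
tending to $0$. By Lemma~\ref{Lmom}(i), the sum of the centred truncated terms
tends to $0$ in probability. Conversely, suppose that $S_nF_n$ degenerates. By
\eqref{tt} and Lemma~\ref{Ltame}, so does $\CP(k\Lambda_T(F_n-b'_n))$. Then
Lemma~\ref{Lcancel} gives \eqref{deg}.

(ii) Suppose that $(S'_nF_n)$ is asymptotically normal. After an affine change of
$F_n$, we can write $F_n=G_n+B_n$, where $\pi G_n=0$, $n\pi G_n^2\to1$,
$\sup|G_n|\to0$ and $n\pi(B_n\ne0)\to0$. By \eqref{L1} and \eqref{tau},
$S_nB_n=0$ with probability tending to $1$. By Lemma~\ref{Lgauss}, $(S_nG_n)$ is
asymptotically normal, because $n\sigma^2(G_n)$ is bounded away from $0$ and
$\infty$.

Conversely, suppose that $S_nF_n-b_n\dto\cN(0,1)$. By \eqref{tt} we may assume
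that $(F_n)$ is tame. By Lemma~\ref{Ltame}, shifts of $\CP(k\Lambda_T(F_n))$
converge to $\cN(0,1)$. Hence $k\Lambda_T(F_n)(|y|>\eta)\to0$ for every
$\eta>0$. Lemma~\ref{Lcancel}, applied to $F_n/(2\eta)$, gives
$n\pi(|F_n|>2\eta)\to0$. The numbers $v_n=n\Var_\pi(F_n\one\{|F_n|\le1\})$ are
bounded, by tameness. They are also bounded away from $0$, since otherwise
\eqref{deg} would hold along a subsequence. By Lindeberg's theorem, $(S'_nF_n)$
is asymptotically normal.

(iii) Let $\mu$ be the limit law. By \eqref{tt}, the functions $F_n=F/c_n-b'_n$
form a tame sequence. Fix an integer $j\ge2$. Then $F_n$ is also $(jn,jM)$-tame,
the pair $(jn,jk)$ has the same $T$ as $(n,k)$, and
$\CP(jk\Lambda_T(F_n))=\CP(k\Lambda_T(F_n))^{*j}$. Applying Lemma~\ref{Ltame} at
the times $n$ and $jn$, we get $(S_{jn}F-jb_n)/c_n\dto\mu^{*j}$. By the
convergence of types theorem, $\mu^{*j}$ has the same type as $\mu$. As $j$ is
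arbitrary, $\mu$ is stable. \qed

\section{Proof of Theorem~\ref{T4}}\label{Spf3}

Here (QC) is not assumed. The identities \eqref{repZ} and \eqref{repV} do not
depend on it. For $f\in L^2_0$, put
\[
 v_T(f)=\int_0^Te^{-u}\norm{\Delta P_uf}_2^2\dd u .
\]

\begin{lemma}\label{Lfixed}
Let $f$ be bounded with $\nu f=0$. Fix $T>0$ and put $k=\lceil ne^{-T}\rceil$.
There are $\cF_k$-measurable variables $A_{n,T}$ such that, in probability,
\[
 \Law\bigl(n^{-1/2}S_n\Delta f-A_{n,T}\mid\cF_k\bigr)\to\cN(0,v_T(f)).
\]
\end{lemma}

\begin{proof}
Restart the continuous-time process from $\fm_k$, and use the notation $Z_u,N_u$
for the new process. All estimates below are uniform in $u\le T+1$. For bounded
$\phi$, \eqref{repZ} shows that $Z_u\phi-\fm_kP_u\phi$ has second moment $O(k)$.
Writing $Z_u\phi$ and $N_u$ as a martingale plus a time integral, we deduce that
\[
 \sup_u|Z_u\phi-\fm_kP_u\phi|=O_\P(\sqrt k),\qquad
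 \sup_u\Bigl|N_u-\int_0^u\fm_kP_va\dd v\Bigr|=O_\P(\sqrt k).
\]
By hypothesis, $\fm_kP_u\phi/k\to e^u\nu\phi$ in probability. This is uniform in
$u$, because $u\mapsto P_u\phi$ is continuous in the supremum norm and
$\norm{\fm_k}=O(k)$.

Let $T_k$ solve $\int_0^{T_k}\fm_kP_va\dd v=n-k$, with $T_k=T$ if there is no
solution in $[0,T+1]$. Then $T_k$ is $\cF_k$-measurable and $T_k\to T$ in
probability. Since $\fm_kP_va\sim ke^v$, the time $\tau$ needed for $n-k$ draws
is $T_k+O_\P(k^{-1/2})$. The martingale part of $Z_\tau f-Z_{T_k}f$ is therefore
$O_\P(k^{1/4})$. Its drift part is $o_\P(\sqrt k)$, because $\nu\RR f=0$ implies
$\sup_u|Z_u\RR f|=o_\P(k)$. By \eqref{repZ},
\[
 \fm_nf=\fm_kP_{T_k}f+\int_0^{T_k}\Delta P_{T_k-s}f\dd\tV_s+o_\P(\sqrt k).
\]
The integral has bounded jumps, and its bracket divided by $n$ tends to $v_T(f)$
in probability. The conditional martingale central limit theorem gives the
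result, with $A_{n,T}=n^{-1/2}(\fm_kP_{T_k}f-\fm_0f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $z$ be a point of maximal real part in the spectrum of $\RR$ on $L^2_0$, so
that $\Re z\ge1/2$. As $z$ is a boundary point of the spectrum, there are unit
vectors $f_j\in L^2_0$ with $(\RR-z)f_j\to0$. Since
$\norm{\Delta P_uf_j}_2\ge c\norm{\RR P_uf_j}_2$, we have
$\liminf_jv_{T'}(f_j)\ge cT'$ for every $T'$. We take real or imaginary parts and
approximate by bounded functions. For each $T'>T$, this gives a bounded real $f$
with
\[
 \nu f=0,\qquad v_{T'}(f)\ge cT',\qquad v_T(f)\le C_T,
\]
where $c$ and $C_T$ do not depend on $T'$. Let $F=\Delta f$.

Apply Lemma~\ref{Lfixed} with $T$ and with $T'$, and let
$k'=\lceil ne^{-T'}\rceil$. Comparing conditional characteristic functions, we
see that $\Law(A_{n,T}-A_{n,T'}\mid\cF_{k'})$ converges in probability to
$\cN(0,v_{T'}(f)-v_T(f))$. Put $y=\sqrt{C_T/\eta}$ and
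$I_n=[A_{n,T}-y,A_{n,T}+y]$. If $T'$ is large enough, then
\[
 \limsup_{n\to\infty}\,\sup_{x\in\bbR}\P(x\in I_n)\le\eta .
\]
By Fubini's theorem, $\E D(I_n)\le\eta+o(1)$, uniformly over non-random laws $D$.
On the other hand, $\mu_n=\Law(n^{-1/2}S_nF\mid\cF_k)$ satisfies
$\E\mu_n(I_n)\ge1-\eta-o(1)$, by Lemma~\ref{Lfixed} and Chebyshev's inequality.
The theorem follows from $2\dK(\mu_n,D)\ge\mu_n(I_n)-D(I_n)$.
\end{proof}

\section{Examples}\label{Sex}

\subsection{Degrees in the random recursive tree}
Start from a root and attach $n$ further vertices, each to a uniformly chosen
earlier vertex. Let $\deg v$ be the number of children of $v$. Then
$\fm_n=\sum_v\delta_{\deg v}$ is a balanced urn on $\{0,1,\dots\}$ with
\[
 R_i=\delta_{i+1}-\delta_i+\delta_0,\qquad\fm_0=\delta_0,\qquad\nu\{i\}=2^{-i-1}.
\]
It satisfies (R2) and (N). For $f\in L^2_0$, the function
$(\RR+1)f=f(\cdot+1)+f(0)$ has mean zero. It is thus the orthogonal projection of
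$f(\cdot+1)$ onto $L^2_0$, and has norm at most $\sqrt2\norm f_2$. Hence
$\norm{P_u}\le e^{(\sqrt2-1)u}$ on $L^2_0$, and the urn is small. By
Corollary~\ref{C1}, every statistic $\sum_vf(\deg v)$ is within $Cn^{-c}$ of an
infinitely divisible law.

Consider $X_n(r)=\sum_vr^{\deg v}$. Janson, Mailler and Villemonais proved a
central limit theorem for $|r|<\sqrt2$. They asked for the limit law when
$r\ge\sqrt2$, and whether something changes at $r=3/2$, where their operator
stops being small \cite[Problem~6.7]{JMV}.

\begin{proposition}\label{PRRT}
Let $\ell=\lfloor\log_2n\rfloor$.
\begin{enumerate}
\item[(i)] For $r=\sqrt2$,
\[
 \frac{X_n(r)-n/(2-r)}{\sqrt{n\ell/2}}\dto\cN(0,1).
\]
\item[(ii)] Let $r>\sqrt2$, and let $n\to\infty$ so that $n/2^\ell\to t\in[1,2]$.
Let $\xi_j$, $j\in\mathbb Z$, be independent Poisson variables with means
$t2^{-j-1}$. Then
\[
 r^{-\ell}\Bigl(X_n(r)-n\sum_{0\le i<\ell}r^i2^{-i-1}\Bigr)\dto
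 \sum_{j<0}r^j(\xi_j-\E\xi_j)+\sum_{j\ge0}r^j\xi_j .
\]
\end{enumerate}
\end{proposition}

The limit in (ii) is semistable with index $\log2/\log r$, and nothing special
happens at $r=3/2$. This limit is not stable. By Theorem~\ref{T3}(iii), no
normalisation gives a non-degenerate limit along the full sequence. The Poisson
limit for the numbers of vertices of degree $\ell+j$ is due to Addario-Berry and
Eslava~\cite{AE}; in the proof it appears as a computation of $\Lambda_T$.

\begin{proof}
Let $f(i)=r^i$. Since the replacements are non-random, we identify $\pi$ with
$\nu$ and $\Delta$ with $\RR$.

(i) Choose integers $m=m_n$ with $m-\ell\to\infty$ and $2^{m-\ell}=o(\ell)$. Put
$f_n=f\one_{[0,m]}$ and $\bar f_n=f_n-\nu f_n$. By \eqref{L1} and \eqref{tau},
$\fm_nf=\fm_nf_n$ with probability tending to $1$. Also $\nu f=1/(2-r)$ and
$n(\nu f-\nu f_n)=o(\sqrt n)$. We have $\norm{\bar f_n}_2^2\sim\ell/2$, and
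$G_n=\Delta\bar f_n/\sqrt{n\ell/2}$ tends to $0$ uniformly. So
Lemma~\ref{Lgauss} applies, and it remains to compute the variance.

Put $z=r-1$. Then $(\RR-z)f_n=1-r^{m+1}\one_{\{m\}}$ is bounded in $L^2(\nu)$, so
$\bar f_n/\norm{\bar f_n}_2$ is an approximate eigenvector for $z$. For
$G=\Delta\bar f_n$, the function $G+\Delta g_u$ in \eqref{sigma} equals
$\RR P_u\bar f_n$. By dominated convergence,
\[
 n\sigma^2(G_n)\to\int_0^\infty e^{-u}z^2e^{2zu}\dd u=\frac{z^2}{1-2z}=1 .
\]

(ii) Fix $J\ge1$, and write $f=f'+f''$ with $f'=f\one_{[0,\ell-J)}$. By
Lemma~\ref{Lmom}(i) and \eqref{tau}, uniformly in $J$,
\begin{equation}\label{low}
 r^{-\ell}(\fm_nf'-n\nu f')=O_\P\bigl(r^{-\ell}\sqrt n\norm{f'}_2\bigr)
 =O_\P\bigl((\sqrt2/r)^J\bigr).
\end{equation}
The functions $F_n=r^{-\ell}\Delta f''$ vanish below $\ell-J-1$, so they form a
tame sequence with $G=0$. Choose $k$ so that $T\to\infty$ and $T\le\log\ell$.

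Under $\nu\BB$, the initial vertex has degree $I\sim\nu$ and gains an independent
Poisson$(T)$ number $Y$ of children. The probability that another vertex of the
block reaches degree $\ell-J$ is at most $e^T\P(Y\ge\ell-J)=o(1/n)$. Outside this
event, $VF_n=r^{-\ell}(f''(I+Y)-f''(I))$. For $0\le y\le\ell+j$,
\[
 k\,\P(I+Y=\ell+j,\ Y=y)=n2^{-\ell-j-1}\cdot e^{-2T}\frac{(2T)^y}{y!}.
\]
Thus $k\P(I+Y=\ell+j)\to t2^{-j-1}$, with a bound that is summable over
$j\ge-J$. Given $I+Y=\ell+j$ with $j\ge-J$, we have $Y\to\infty$ in probability,
and hence $VF_n\to r^j$. So the restriction of $k\Lambda_T(F_n)$ to
$\bbR\setminus\{0\}$ converges weakly to $\sum_{j\ge-J}t2^{-j-1}\delta_{r^j}$. By
Lemma~\ref{Ltame}, $r^{-\ell}\fm_nf''\dto\sum_{j\ge-J}r^j\xi_j$. Finally, centre
the terms with $j<0$, and let $J\to\infty$ using \eqref{low}.
\end{proof}

\subsection{Branching random walks on compact groups}
Let $E$ be a compact metrisable abelian group with normalised Haar measure $\nu$.
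Let $R_x=\delta_{x+\eta}$ for a random step $\eta$, and let $\fm_0$ be a Dirac
mass at a uniform point. This is the branching random walk of Janson~\cite{J83},
also treated in \cite[Section~6.3]{JMV}. The characters $\psi$ of $E$ form an
orthonormal basis of eigenfunctions of $\RR$, with eigenvalues $\E\psi(\eta)$.
Hence the urn is small if and only if
\[
 \sup_{\psi\ne1}\Re\E\psi(\eta)<1/2 .
\]
In that case Corollary~\ref{C1} and Theorem~\ref{T3} apply to the sum of any
measurable function over the points of the walk. The law of $\eta$ may be
singular.

\subsection{The heat kernel}
Let $E=[0,\ell]^2$, and let $R_x$ be a Dirac mass at the position at time $1$ of
a reflected Brownian motion started from $x$. Suppose that the first point has a
bounded density. As recalled in \cite[Section~6.2]{JMV}, $\RR$ is compact and
self-adjoint on $L^2$, the eigenvalue $1$ is simple, and the eigenfunctions are
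products of cosines. So (QC) holds for every $\ell$, and $H$ is spanned by the
finitely many non-constant eigenfunctions with eigenvalue at least $1/2$. By
Theorem~\ref{T1}, these Fourier modes are the only obstruction to an infinitely
divisible approximation, however singular the test function is.

\appendix
\section{An interpolation argument}\label{App}

\begin{proof}[Proof of Lemma~\ref{Lop}]
The spectrum of $\RR$ on $\cK$ is a compact subset of $\{\Re z<1/2\}$. This gives
\eqref{P2} with some exponent $\gamma_0>0$ in place of $\gamma$. We have
$L^2(\nu)=\bbC h\oplus\operatorname{ran}\Pi\oplus\cK$, and the first two summands
are finite-dimensional and invariant.

Fix $t>0$. Let $\mathbf E$ be the conditional expectation, under $\nu/\nu(E)$,
with respect to a finite partition of $E$. By approximating a basis with simple
functions, we can make the norm of $1-\mathbf E$ on
$\bbC h\oplus\operatorname{ran}\Pi$ as small as we like. We can therefore choose
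the partition so that $U=(1-\mathbf E)P_t$ satisfies
\begin{equation}\label{three}
 \norm U_{L^1}\le2e^t,\qquad\norm U_{L^2}\le Ce^{(1/2-\gamma_0)t},\qquad
 \norm U_{L^\infty}\le2e^{K^2t},
\end{equation}
with $C$ independent of $t$. The operator $P_t-U=\mathbf EP_t$ has finite rank,
and its values are bounded functions.

Let $\theta<1$ be the largest real part of the spectrum of $\RR$ on $L^2_0$.
Choose $p\in(1,2)$ so close to $1$ that
\[
 \theta<\frac1p,\qquad
 \frac1p\Bigl(\frac12-\gamma_0\Bigr)+\Bigl(1-\frac1p\Bigr)K^2<\frac12 .
\]
By \eqref{three} and the Riesz--Thorin theorem, we can fix $t$ so large that
\[
 \norm U_{L^p}<e^{t/p},\qquad\norm U_{L^2}<e^{t/2},\qquad
 \norm U_{L^{2p}}<e^{t/2}.
\]

We first prove \eqref{Pp}. Let $|z|\ge e^{t/p}$. Then $z-U$ is invertible on
$L^p(\nu)$, so $z-P_t$ is Fredholm of index $0$ on $L^p(\nu)=\bbC h\oplus L^p_0$.
The same is then true on $L^p_0$. If $z-P_t$ were not invertible on $L^p_0$, some
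non-zero bounded functional on $L^p_0$ would vanish on its range. The restriction
of this functional to the dense subspace $L^2_0$ would be non-zero and
$L^2$-bounded. Hence $z$ would belong to the spectrum of $P_t$ on $L^2_0$, and so
$|z|\le e^{\theta t}<e^{t/p}$, a contradiction. The spectral radius of $P_t$ on
$L^p_0$ is thus less than $e^{t/p}$. This gives \eqref{Pp} for some
$\gamma\in(0,\gamma_0\wedge\frac12)$.

Finally, let $g_1,g_2,\dots$ be a Jordan chain of $\RR$ in
$\operatorname{ran}\Pi$, for an eigenvalue $\lambda$. Suppose that
$g_1,\dots,g_{j-1}\in L^{2p}$. Since $(P_t-e^{\lambda t})g_j$ is a linear
combination of these functions,
\[
 (e^{\lambda t}-U)g_j=\mathbf EP_tg_j-(P_t-e^{\lambda t})g_j\in L^{2p}.
\]
As $|e^{\lambda t}|\ge e^{t/2}$, the Neumann series for $(e^{\lambda t}-U)^{-1}$
converges both on $L^2$ and on $L^{2p}$. Hence $g_j\in L^{2p}$. By induction,
$H\subset L^{2p}(\nu)$.
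\end{proof}

\end{document}
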